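\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\D}{{\bf D}}
\newcommand{\RG}{{\bf R}\Gamma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
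\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\numberwithin{equation}{section}

\begin{document}
\title{Fourier-Mukai transforms and real roots of Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sect:intro}

Let $(X,H)$ be a polarized abelian variety of dimension $g\geq 2$ over $\CC$,
and $\D(X)$ its bounded derived category.
By a {\it Fourier-Mukai transform of slope} $c\in\QQ$ we mean an equivalence
\begin{equation}
\begin{matrix}
\cF_{\cE}:\D(X)&\to&\D(Y)\\
\quad x&\mapsto&{\bf R}p_{Y*}(p_X^*(x)\otimes\cE),
\end{matrix}
\end{equation}
where $Y$ is an abelian variety and $\cE$ is a semi-homogeneous vector bundle on
$X\times Y$ with $c_1(\cE_{|X\times\{y\}})/\rk\cE=cH$.
Such a transform determines a polarization of $Y$ (see sect. \ref{sect:pre}).
If $\NS(X)=\ZZ H$, then every equivalence is of this form up to shift, apart from
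those given by isomorphisms and line bundles \cite{Or}.
We say that $\cF_{\cE}$ {\it preserves the stability} of a $\mu$-stable vector bundle $E$
if $\cF_{\cE}(E)$ is a $\mu$-stable vector bundle up to shift.

For $g=2$, Yoshioka \cite{Y1} found $\mu$-stable bundles with unstable transforms.
He also proved that, when $\NS(X)=\ZZ H$, the Poincar\'e transform nevertheless preserves the
birational type of every moduli space of sheaves. For a principal polarization the same
then holds for Mukai's action of $SL(2,\ZZ)$ \cite{Mu2}.
The surface case is now well understood through Bridgeland stability
(\cite{Y2}, \cite{Y3}, and \cite{BM} for K3 surfaces).
On abelian threefolds, Fourier-Mukai transforms are compatible with Bridgeland
stability conditions \cite{MP}, \cite{Pi}, and they preserve Donaldson-Thomas invariants up to
explicit wall-crossing terms, which are absent under a condition on a discriminant \cite{OPT}.
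These results do not tell for which numerical classes the transforms of a stable bundle can remain
stable bundles, and we know of no earlier answer for any $g\geq 3$.

In this paper we answer the question in every dimension, up to multiples, for all Hilbert polynomials
of degree $g$ with non-zero discriminant.
The {\it reduced Hilbert polynomial} of a sheaf $E$ is the monic multiple of $\chi(E(tH))$.

\begin{thm}\label{thm:main}
Let $P\in\QQ[t]$ be a monic polynomial of degree $g$ without multiple roots.
Let $S$ run over the finite sets of Fourier-Mukai transforms whose slopes are not roots of $P$.
The following conditions are equivalent.
\begin{enumerate}
\item[(1)] All roots of $P$ are real.
\item[(2)] For every $S$, there is a $\mu$-stable vector bundle with reduced Hilbert polynomial $P$
whose stability is preserved by all members of $S$.
\item[(3)] For every $S$, there is a coherent sheaf with reduced Hilbert polynomial $P$
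whose transforms by the members of $S$ are sheaves up to shift.
\end{enumerate}
If all roots of $P$ are rational, then a single bundle satisfies {\rm (2)} for all $S$.
\end{thm}

The excluded slopes are exactly those for which the transform has rank $0$.
If $g=2$ and $\NS(X)=\ZZ H$, then (1) says that the Mukai vector has positive square.
On a surface, Bogomolov's inequality forces the roots to be real for every stable sheaf. This is no longer so for
$g\geq3$, and the theorem shows that reality of the roots is what separates the classes which behave as
on a surface from those which do not.

We do not control the rank of the bundle in (2). When $P$ has an irrational root, the rank given by our proof
depends on $S$, and we do not know whether one bundle can serve for all transforms.
We also leave open the case of multiple real roots.

In section \ref{sect:counter}, we prove $(3)\Rightarrow(1)$ by comparing the cohomology of nearby
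rational twists. In section \ref{sect:exist}, we prove $(1)\Rightarrow(2)$; the implication
$(2)\Rightarrow(3)$ is trivial. Rational roots are treated in \ref{subsect:rational}.
For arbitrary real roots we construct in \ref{subsect:stability} one irreducible family of bundles which has
a separate degeneration for each member of $S$. Each degeneration is a direct sum of bundles with rational roots,
chosen so that their transforms have the same slope. In section \ref{sect:birat}, we deduce the
birational correspondences of moduli spaces.

We use the cohomological rank functions of Jiang and Pareschi \cite{JP}.
Pure resolutions, direct images of line bundles on products of projective spaces, and their transfer to other varieties by
an Ulrich bundle are taken from Eisenbud and Schreyer \cite{ES1}, \cite{ES2}.
The existence of Ulrich bundles for large multiples of a polarization is a recent theorem of Coskun and Nuer \cite{CN}.
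We include a proof of the case that we need in \ref{subsect:ulrich}, and claim no novelty for that statement.
Polynomials with real roots also occur in the work of Li \cite{Li}, as parameters of stability conditions.

\section{Preliminaries}\label{sect:pre}

We write $H$ also for a line bundle representing the polarization, and $n_X$ for the multiplication by $n$.
Let $\cP$ be the Poincar\'e bundle on $X\times\widehat X$, and
$\widehat H$ the ample $\QQ$-class on $\widehat X$ with $\phi_H^*\widehat H=H$.
For $C\in\D(X)$ we set $\widehat C:=\cF_{\cP}(C)$, and denote the cohomology sheaves of $C$ by $\cH^i(C)$.

A vector bundle is {\it polystable} if it is a direct sum of $\mu$-stable bundles of the same slope.
If $V=\bigoplus_iV_i\otimes B_i$ is polystable, with $V_i$ $\mu$-stable and pairwise non-isomorphic,
then its saturated subsheaves of the same slope are the sums $\bigoplus_iV_i\otimes B_i'$ with $B_i'\subset B_i$.
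A bundle is polystable if and only if its pull-back by an isogeny is. One direction is
\cite[Lem. 3.2.3]{HL}, and the other follows by averaging projectors over the Galois group.

For $C\in\D(X)$ and $t\in\QQ$, we take $n$ with $n^2t\in\ZZ$ and a general $\alpha\in\widehat X$, and set
\begin{equation}
h^i(C,t):=n^{-2g}\dim H^i(X,n_X^*C\otimes H^{n^2t}\otimes\cP_\alpha).
\end{equation}
This does not depend on $n$, and $\chi(C,t):=\sum_i(-1)^ih^i(C,t)$ is the Hilbert polynomial.
We have $h^i(n_X^*C,n^2t)=n^{2g}h^i(C,t)$ and $h^i(n_{X*}C,t)=h^i(C,n^2t)$.
The same notation is used on $(\widehat X,\widehat H)$.
By \cite[Prop. 2.3]{JP} and Serre duality,
\begin{equation}\label{eq:inversion}
h^i(\widehat C,s)=\frac{|s|^g}{\chi(H)}\cdot
\begin{cases}
h^i(C,-1/s),&s>0,\\
h^{i-g}(C,-1/s),&s<0.
\end{cases}
\end{equation}
In particular $\chi(\widehat C,s)=s^g\chi(C,-1/s)/\chi(H)$.
Base change and Mukai's inversion formula give
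\begin{equation}\label{eq:rank}
\rk\cH^i(\widehat C)=h^i(C,0),\qquad \rk\cH^i(C)=h^{i+g}(\widehat C,0).
\end{equation}

Let $\cF=\cF_{\cE}$ be a Fourier-Mukai transform of slope $c$.
The bundle $\cE$ is simple and semi-homogeneous. Hence for sufficiently divisible $n$, the bundle
$(n_X\times n_Y)^*\cE$ is a direct sum of copies of one line bundle \cite[sect. 7]{Mu1}.
We write this line bundle as $(L_1\boxtimes L_2)\otimes(1\times\psi)^*\cP$, where $c_1(L_1)=cn^2H$ and
$\psi:Y\to\widehat X$ is a homomorphism. Since the bundles $\cE_{|X\times\{y\}}$ are pairwise non-isomorphic,
$\psi$ is an isogeny. We polarize $Y$ by $\psi^*\widehat H$, which is independent of $n$ up to a positive scalar.
For $G\in\D(X)$, the projection formula and base change show that
\begin{equation}\label{eq:reduction}
n_Y^*\cF(n_{X*}G)\cong\bigl(L_2\otimes\psi^*\cF_{\cP}(G\otimes L_1)\bigr)^{\oplus\rk\cE}.
\end{equation}

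\begin{lem}\label{lem:reduction}
Let $\cF$ have slope $c$, and let $n$ be sufficiently divisible.
\begin{enumerate}
\item[(1)] Let $G$ be a sheaf such that $\cF_{\cP}(G\otimes H^{cn^2})[k]$ is a polystable vector bundle.
Then $\cF(E)[k]$ is a $\mu$-stable vector bundle for every simple direct summand $E$ of $n_{X*}G$.
\item[(2)] If $E$ and $\cF(E)[k]$ are sheaves, then $h^i(E,c)=0$ for $i\ne k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $H^{cn^2}$ by $L_1$ only translates the transform.
By \eqref{eq:reduction}, $\cF(n_{X*}G)[k]$ is a polystable bundle.
Its summand $\cF(E)[k]$ is simple, and hence $\mu$-stable.

(2) The sheaf $n_{X*}n_X^*E$ is a sum of sheaves $E\otimes\cP_\alpha$.
Each $\cF(E\otimes\cP_\alpha)$ differs from $\cF(E)$ by a translation and an element of $\Pic^0(Y)$
\cite[Cor. 2.13]{Or}. By \eqref{eq:reduction}, $\cF_{\cP}(n_X^*E\otimes L_1)[k]$ is a sheaf. Now apply \eqref{eq:rank}.
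\end{proof}

\begin{rem}\label{rem:dense}
The slopes of Fourier-Mukai transforms are dense in ${\mathbb R}$.
Indeed, take $e>0$ such that $e\phi_H^{-1}$ is a homomorphism. If $ps-qr=1$ and $0\ne q\in e\ZZ$, then the automorphism
$\left(\begin{smallmatrix}p&q\phi_H^{-1}\\ r\phi_H&s\end{smallmatrix}\right)$ of $X\times\widehat X$
is induced by an autoequivalence whose kernel is a semi-homogeneous bundle \cite[sect. 4]{Or}.
Every reduced fraction with denominator divisible by $e$ is the slope of one of these.
\end{rem}

\begin{lem}\label{lem:spectral}
Let $E$ be a coherent sheaf on $X$ and $t_0>\dots>t_g$ rational numbers.
There are a constant $\kappa>0$ and a spectral sequence with columns $-g,\dots,0$ such that
\begin{equation}
\dim E_1^{-p,i}=\frac{\kappa\,h^i(E,t_p)}{\prod_{q\ne p}|t_p-t_q|},
\end{equation}
whose limit is concentrated in total degree $0$.
\end{lem}

\begin{proof}
After a pull-back by $n_X$ and a rescaling, we may assume that $H$ is very ample and the $t_p$ are integers.
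By \cite{EFW} or \cite{ES1}, some non-zero graded $\CC[x_1,\dots,x_g]$-module of finite length has a pure resolution
with degrees $-t_0<\dots<-t_g$. Its Betti numbers $b_p$ are proportional to $\prod_{q\ne p}|t_p-t_q|^{-1}$
by the Herzog-K\"uhl equations. Substituting $g$ general sections of $H$ for the variables, we get an exact sequence
\begin{equation}
0\to(H^{t_g})^{\oplus b_g}\to\dots\to(H^{t_0})^{\oplus b_0}\to T\to0,
\end{equation}
where $T$ is supported on a finite set at which $E$ is locally free.
We tensor it with $E\otimes\cP_\alpha$ for a general $\alpha$ and take hypercohomology.
\end{proof}

\section{Counter examples}\label{sect:counter}

In this section $P$ may have multiple roots.

\begin{thm}\label{thm:counter}
Let $P\in\QQ[t]$ be monic of degree $g$ with a non-real root.
Then there is a finite set $S$ of Fourier-Mukai transforms, whose slopes are not roots of $P$,
with the following property. Every sheaf $E$ with reduced Hilbert polynomial $P$, whatever its rank,
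has a transform $\cF(E)$, $\cF\in S$, with at least two non-zero cohomology sheaves.
\end{thm}

\begin{proof}
All points chosen below are slopes of transforms and are not roots of $P$ (see Remark \ref{rem:dense}).
They are finite in number and depend only on $P$ and $(X,H)$. Let $S$ contain one transform for each of them.
Suppose that all $\cF(E)$, $\cF\in S$, are sheaves up to shift.
By Lemma \ref{lem:reduction} (2), each chosen point $t$ has a unique index $i(t)$ with $h^{i(t)}(E,t)\ne0$.

For chosen points $t_0>\dots>t_g$, we set $m_p:=|P(t_p)|/\prod_{q\ne p}|t_p-t_q|$.
Up to a common factor, these are the dimensions of the columns in Lemma \ref{lem:spectral}, and the limit has dimension
$\sum_pP(t_p)/\prod_{q\ne p}(t_p-t_q)=1$.
We call $p<q$ {\it linked} if $i(t_q)-i(t_p)=q-p-1$.
Only linked columns can be joined by a non-zero differential. Therefore
\begin{equation}\label{eq:linked}
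m_p\leq\delta_p+\sum_{q\text{ linked with }p}m_q,
\end{equation}
where $\delta_p=1$ if $i(t_p)=p$, and $\delta_p=0$ otherwise. We apply this in three ways.

(I) We fix $t_1,\dots,t_{g-1}$, and take $t_0=R_+$ and $t_g=R_-$ with $|R_\pm\mp R|<1$.
As $R\to\infty$, $m_0$ and $m_g$ tend to $1/2$ and the other $m_p$ tend to $0$.
So for large $R$, either $0$ and $g$ are linked, or $\delta_0=\delta_g=1$. In both cases
\begin{equation}\label{eq:total}
i(R_-)-i(R_+)\geq g-1.
\end{equation}
We fix $R_\pm$ so that also all real roots lie in $(R_-,R_+)$, and we fix $g-1$ auxiliary points less than $R_-$.

(II) Let $\xi$ be a real root of multiplicity $e\leq g-2$.
We take $t_p$ within $\epsilon/4$ of $\xi+(e+1-p)\epsilon$ for $0\leq p\leq e$, and $t_{e+1}$ within $\epsilon/4$ of $\xi-\epsilon$.
The remaining $t_p$ are auxiliary points.
As $\epsilon\to0$, $m_{e+1}$ grows like $1/\epsilon$, while $m_q$ is bounded for $q>e+1$.
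We fix a small $\epsilon$. By \eqref{eq:linked}, $e+1$ is linked with some $p\leq e$, and hence
$i(t_{e+1})\leq i(t_p)+e$.

(III) We remove from $[R_-,R_+]$ the interval $(t_{e+1},t_e)$ around each real root.
Let $J$ be a component of what remains. Then $|P|$ has a positive lower bound on $J$.
Let $t_0>t_1$ lie in $J$ and let the other $t_p$ be the auxiliary points.
If $t_0-t_1$ is less than a positive constant depending only on the choices made so far,
then \eqref{eq:linked} forces $0$ and $1$ to be linked, that is, $i(t_0)=i(t_1)$.
After choosing a sufficiently fine subdivision of $J$, we see that $i$ is constant on the chosen points of $J$.

By (II) and (III), $i(R_-)-i(R_+)$ is at most the number of real roots counted with multiplicity.
This number is at most $g-2$, which contradicts \eqref{eq:total}.
\end{proof}

\begin{rem}
The ideal sheaf of $\ell>0$ points is $\mu$-stable and has $P=t^g-\ell/\chi(H)$.
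So for every $g\geq3$ the theorem applies to non-empty moduli spaces.
\end{rem}

\section{Existence results}\label{sect:exist}

\subsection{Basic lemmas}\label{subsect:basic}

\begin{defn}
Let $A\subset\QQ$ be a set of $g$ elements. An object $C\in\D(X)$ is {\it of type $A$} if $h^i(C,a)=0$
for all $i$ and all $a\in A$.
\end{defn}

This is a $\QQ$-twisted form of the supernatural condition of \cite{ES1}.

\begin{lem}\label{lem:type}
\begin{enumerate}
\item[(1)] The cohomology sheaves of an object of type $A$ are of type $A$.
\item[(2)] A sheaf $E\ne0$ of type $A$ is a $\mu$-semi-stable vector bundle with reduced Hilbert polynomial $\prod_{a\in A}(t-a)$.
If $F\subset E$ is saturated and has the same slope, then $F$ and $E/F$ are of type $A$.
\item[(3)] For such $E$ and $t\notin A$, $h^i(E,t)\ne0$ if and only if $i=\#\{a\in A\mid a>t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be of type $A$. We pull back by $n_X$, twist by a general $\cP_\alpha$ and rescale.
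Thus we may assume that $H$ is very ample, $A$ consists of integers $a_1>\dots>a_g$, and $\RG(C\otimes H^{a_j})=0$ for all $j$.
We set $d_j:=a_j-a_{j+1}-1$ and
\begin{equation}
X':=X\times\prod_{j=1}^{g-1}\PP^{d_j},\qquad
C':=C\boxtimes\cO(-a_1)\boxtimes\dots\boxtimes\cO(-a_{g-1}),
\end{equation}
and polarize $X'$ by $H':=H\boxtimes\cO(1,\dots,1)$.
The bundle $\cO_{\PP^{d_j}}(t-a_j)$ is acyclic exactly for $a_{j+1}<t<a_j$.
So the vanishing assumed for $C$ is equivalent to $\RG(C'\otimes H'^t)=0$ for $a_g\leq t\leq a_1$.
These are $d:=\dim X'$ consecutive integers.
Let $f:X'\to\PP^d$ be a finite morphism with $f^*\cO(1)=H'$.
By Beilinson's theorem, the vanishing means that $f_*C'$ is a direct sum of shifts of $\cO(-a_1-1)$.

This property passes to the cohomology sheaves of $C$, which proves (1).
If $C=E$ is a sheaf, it shows that $E'$ is maximal Cohen-Macaulay, so that $E$ is locally free.
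For any sheaf $F$ of positive rank on $X$, the slope of $f_*F'$ is a fixed increasing affine function of the slope of $F$,
as one sees from the Hilbert polynomials. Hence $E$ is $\mu$-semi-stable.
If $F\subset E$ is saturated of the same slope, then $f_*F'$ is a direct summand of $f_*E'$.
This gives (2). For (3), apply Lemma \ref{lem:spectral} to the points of $A\cup\{t\}$; only one column is non-zero.
\end{proof}

\begin{lem}\label{lem:poincare}
Let $E$ be a $\mu$-stable bundle of type $A$ with $0\notin A$, and $k:=\#\{a\in A\mid a>0\}$.
Then $\widehat E[k]$ is a $\mu$-stable bundle of type $\widehat A:=\{-1/a\mid a\in A\}$.
\end{lem}

\begin{proof}
By \eqref{eq:inversion}, $C$ is of type $A$ if and only if $\widehat C$ is of type $\widehat A$.
So the cohomology sheaves of $\widehat E$ are locally free.
By \eqref{eq:rank} and Lemma \ref{lem:type} (3), $V:=\widehat E[k]$ is a vector bundle.
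If it is not $\mu$-stable, there is an exact sequence $0\to V'\to V\to V''\to0$ of non-zero bundles of type $\widehat A$.
For the same reasons, the inverse transforms of these three bundles are bundles of type $A$, all placed in the same degree.
Thus $E$ has a proper non-zero subbundle of type $A$, which contradicts its stability.
\end{proof}

The next lemma is a simple case of the description of stable bundles near a polystable one by a quiver.

\begin{lem}\label{lem:deform}
Let $\cV$ be a family of vector bundles on a polarized smooth projective variety, parametrized by a smooth irreducible curve.
Assume that one fiber is polystable, $V=\bigoplus_{i=1}^gV_i\otimes B_i$, with $B_i\ne0$ and with $V_i$ $\mu$-stable and pairwise non-isomorphic.
Let $\theta_{ij}\in\Ext^1(V_i,V_j)\otimes\Hom(B_i,B_j)$ be the components of the Kodaira-Spencer class $\theta$ at this fiber.
If $\theta_{ij}:\Ext^1(V_i,V_j)^\vee\to\Hom(B_i,B_j)$ is surjective for all $i\ne j$, then a general fiber is $\mu$-stable.
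\end{lem}

\begin{proof}
Suppose not. By openness, the geometric generic fiber is $\mu$-semi-stable and not $\mu$-stable.
Let $z$ be a local parameter of the curve at $V$.
After a base change $z=u^e$, there is a subsheaf $\cV'\subset\cV$ over $\CC[[u]]$ with flat quotient,
of the same slope and with $0<\rk\cV'<\rk\cV$.
The saturation of its special fiber is $F=\bigoplus_iV_i\otimes B_i'$.
It agrees with the special fiber on an open set $\Omega$ whose complement has codimension at least $2$, and $\cV'$ is a subbundle along $\Omega$.

Modulo $u^e$ the family $\cV$ is trivial. After choosing a complement of $F$ in $V$, the sheaf $\cV'$ is, on $\Omega$, the graph of a homomorphism
$F\to(V/F)\otimes u\CC[u]/(u^e)$. This homomorphism extends over the whole variety.
So we can change the trivialization modulo $u^e$, by an automorphism congruent to $1$ modulo $u$, in such a way that $\cV'$ becomes constant on $\Omega$.
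Modulo $u^{e+1}$, the family $\cV$ is still given by the cocycle $1+u^e\theta$.
Since $\cV'$ lifts the constant subbundle, the image of $\theta$ in $H^1(\Omega,F^\vee\otimes V/F)$ is zero.
Restriction to $\Omega$ is injective on $H^1$ of a vector bundle, so $\theta$ vanishes in $\Ext^1(F,V/F)$.
Since $g\geq2$, there are $i\ne j$ with $B_i'\ne0$ and $B_j'\ne B_j$. This contradicts the surjectivity of $\theta_{ij}$.
\end{proof}

We fix some notation for the rest of this section.
We set $Z:=(\PP^1)^g$, and let $\nu:Z\to\PP^g$ be the quotient by ${\mathfrak S}_g$, so that $\nu^*\cO(1)=\cO(1,\dots,1)$.
In a multidegree, a number $s$ stands for $(s,\dots,s)$, and $e_1,\dots,e_g$ are the unit vectors.
If $\beta_1<\xi_1<\beta_2<\dots<\beta_g<\xi_g$ and $Q(t):=\prod_i(t+\beta_i)$, then
\begin{equation}\label{eq:fraction}
\prod_i(t+\xi_i)=Q(t)\Bigl(1+\sum_i\frac{\rho_i}{t+\beta_i}\Bigr),\qquad
\rho_i:=(\xi_i-\beta_i)\prod_{j\ne i}\frac{\xi_j-\beta_i}{\beta_j-\beta_i}>0.
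\end{equation}

\subsection{Ulrich bundles}\label{subsect:ulrich}

\begin{prop}[cf. \cite{CN}]\label{prop:ulrich}
There are a very ample power $L=H^l$ and a vector bundle $U\ne0$ on $X$ such that $\RG(U\otimes L^{-j})=0$ for $1\leq j\leq g$.
\end{prop}

For the proof we may assume that $H$ is very ample. We take a finite morphism $X\to\PP^g$ given by $H$ whose branch divisor
has no component in common with that of $\nu$. The intersection of the two function fields is then unramified in codimension $1$ over $\PP^g$,
and hence equals $\CC(\PP^g)$. Since $\nu$ is Galois and flat, $\widetilde X:=X\times_{\PP^g}Z$ is integral.
Let $\cA$ be the direct image of $\cO_{\widetilde X}$ on $Z$. It is locally free, of rank $r$ say, and its generic fiber is a field.

For $\mu\in\ZZ^g$ with no entry $-1$, we set $B(\mu):=\prod_iI(\mu_i)\subset\ZZ^g$, where $I(s):=[0,s]$ for $s\geq0$ and $I(s):=[s+1,-1]$ for $s\leq-2$.
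The cohomology of $\cO(\mu)$ lies in the degree given by the number of negative entries.
In affine coordinates $x_i$ it has the basis $x^u$, $u\in B(\mu)$.
A monomial $x^v\in H^0(\cO(d))$ sends $x^u$ to $x^{u+v}$ if $u+v\in B(\mu+d)$, and to $0$ otherwise.

\begin{lem}\label{lem:box}
Assume that $d_i>0$, and that $\mu_i$ and $\mu_i+d_i$ are both $\geq0$ or both $\leq-2$.
We set $\gamma:=\frac1g\min_i\frac{d_i}{\max\{\#I(\mu_i),\#I(\mu_i+d_i)\}}$.
If $T\subset B(\mu)$ has density $x$, then $T^+:=(T+B(d))\cap B(\mu+d)$ has density at least $x+\gamma x(1-x)$ in $B(\mu+d)$.
\end{lem}

\begin{proof}
We first consider one variable and $T\ne\emptyset$. If $\mu\geq0$, then $\#T^+\geq\#T+d$.
If $\mu<0$ and the complement $T'$ of $T^+$ is non-empty, then $T'-[0,d]$ is a subset of $I(\mu)\setminus T$ with at least $\#T'+d$ elements,
so $\#T^+\geq\#T$. The claim for one variable follows.

In general $T^+$ is obtained by performing this operation in each direction, in any order, and no step lowers the density.
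If we start with the $i$-th direction, the density increases by at least $g\gamma v_i$, where $v_i$ is the mean variance
of the characteristic function of $T$ on the lines in that direction. By the Efron-Stein inequality, $\sum_iv_i\geq x(1-x)$.
\end{proof}

Let $\lambda,d\in\QQ^g$ satisfy $d_i>0$ and $\lambda_i(\lambda_i+d_i)>0$, and let $k$ be the number of negative $\lambda_i$.
Let $m$ be large and divisible. For a fixed vector bundle $\cM$ on $Z$, the cohomology of $\cM(m\lambda)$ lies in degree $k$.
Indeed, a resolution by sums of line bundles gives the vanishing above $k$, and Serre duality gives it below $k$.
We set
\begin{equation}
M_1:=H^k(\cM(m\lambda)),\quad M_2:=H^k(\cM(m\lambda+md)),\quad R:=H^0(\cA(md)).
\end{equation}

\begin{lem}\label{lem:kronecker}
Let $\cM$ be one of the $\cA$-modules $\cA$ and $\cA^\vee\otimes\omega_Z$.
For $m$ large and divisible, every subspace $W\subset M_1$ satisfies
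$\dim RW/\dim M_2\geq\dim W/\dim M_1$.
\end{lem}

\begin{proof}
We extend scalars to $K:=\CC(Z)$, and center the coordinates $x_i$ at the tautological point $z\in Z(K)$.
For a subspace $W'\subset H^k(\cO(\mu))\otimes K^N$, let $W'_u\subset K^N$ consist of the coefficients of $x^u$
in those elements of $W'$ whose lexicographically earlier coefficients vanish. Then $\dim W'=\sum_u\dim W'_u$, and
\begin{equation}\label{eq:initial}
\bigl(H^0(\cO(d'))W'\bigr)_{u+v}\supset W'_u\quad\text{for }v\in B(d'),\ u+v\in B(\mu+d').
\end{equation}
We fix, over $\CC$, a subbundle embedding $\cM\subset\cO(s)^N$ and an injective homomorphism $\iota:\cM\to\cO(s)^r$.
We set $x:=\dim W/\dim M_1$. In the uses of Lemma \ref{lem:box} below, $\gamma$ has a positive lower bound independent of $m$.

(I) Assume that $\dim W\leq\frac34\#B(m\lambda+s)$.
The subbundle embedding is injective on $M_1$ and $M_2$, because its cokernel is locally free.
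Each set $\{u\mid\dim W_u\geq j\}$, $j\geq1$, has density at most $3/4$.
We apply Lemma \ref{lem:box} and \eqref{eq:initial} to these sets and sum over $j$. This gives
\begin{equation}
\dim RW\geq\Bigl(1+\frac\gamma4\Bigr)\frac{\#B(m\lambda+md+s)}{\#B(m\lambda+s)}\dim W.
\end{equation}
The ratio of the two boxes has the same positive limit as $\dim M_2/\dim M_1$, so the claim holds.

(II) Assume that (I) does not apply and $x\leq2/3$. Then $x\geq1/(2r)$.
Clearing denominators, we fix $s'$ and $y_1,\dots,y_r\in H^0(\cA(s'))$ which form a basis of the generic fiber of $\cA$,
and for which the matrices $A_j:=\iota y_j\iota^{-1}:\cO(s)^r\to\cO(s+s')^r$ are regular.
The matrices $A_j(z)$ span a field of degree $r$ over $K$. Hence the vectors $A_j(z)w$ span $K^r$ for every $w\ne0$.

The kernel of $\iota$ on $M_1$ has dimension $O(m^{g-1})$. So the set of $u$ with $\iota(W)_u\ne0$ has density at least $x-O(1/m)$.
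For those $u$ in this set which lie in $B(m\lambda+s+s')$, we have $(\sum_jA_j\iota(W))_u=K^r$.
We now multiply by $H^0(\cO(md-s'))$, which lands in $\iota(RW)$. Lemma \ref{lem:box} and \eqref{eq:initial} give
\begin{equation}
\dim RW/\dim M_2\geq x+\gamma x(1-x)-O(1/m)>x.
\end{equation}

(III) Assume that $x>2/3$. Applying the previous cases to a subspace of $W$, we get $x':=\dim RW/\dim M_2\geq1/2$.
By Serre duality, $(M_2^\vee,M_1^\vee)$ is a pair of the same kind for the other choice of $\cM$.
We apply (I) or (II) to $(RW)^\perp\subset M_2^\vee$. Since $R\cdot(RW)^\perp\subset W^\perp$, we get $1-x\geq1-x'$.
\end{proof}

Lemma \ref{lem:kronecker} says that the Kronecker module $R\otimes M_1\to M_2$ is semi-stable.
By King's criterion and the description of semi-invariants of quivers (\cite{K}, \cite{DW}, \cite{SV}), this has the following consequence.
\begin{itemize}
\item[$(*)$] If $a\dim M_1=b\dim M_2$ and $(a,b)$ is sufficiently divisible, then some $b\times a$ matrix with entries in $R$
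induces an isomorphism $M_1^{\oplus a}\to M_2^{\oplus b}$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:ulrich}]
We set $\beta_i:=i-1/4$ and $\lambda^{(0)}:=\beta$, and at first $\lambda^{(i)}:=\beta-e_i/4$ for $1\leq i\leq g$.
The polynomials $Q_i(t):=\prod_j(t+\lambda^{(i)}_j)$, $0\leq i\leq g$, form a basis of the polynomials of degree at most $g$.
By \eqref{eq:fraction}, $\prod_{j=1}^g(t+j)$ is a combination of $Q_0,-Q_1,\dots,-Q_g$ with positive coefficients.
This remains true after a small rational change of $\lambda^{(1)},\dots,\lambda^{(g)}$ which makes all entries of $\lambda^{(0)}-\lambda^{(i)}$ positive.

We set $\chi_i(t):=\chi(\cA(m\lambda^{(i)}+mt))$. Then $\chi_i/(rm^g)$ tends to $Q_i$.
So for $m$ large and divisible, there are positive integers $a_i,b$ such that $b\chi_0-\sum_{i\geq1}a_i\chi_i$ is a positive multiple of $\prod_j(t+j)$.
For $1\leq j\leq g$, the corresponding entries of the vectors $\lambda^{(i)}-j$ have the same sign for all $i$.
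Thus $b_{ij}:=a_i\chi_i(-j)/\chi_0(-j)$ is positive and $\sum_ib_{ij}=b$.
We multiply $a_i$ and $b$ by a common sufficiently divisible integer. By $(*)$, for each $j$ there is a block diagonal homomorphism
\begin{equation}
\bigoplus_{i=1}^g\cO_{\widetilde X}(m\lambda^{(i)})^{\oplus a_i}\to\cO_{\widetilde X}(m\lambda^{(0)})^{\oplus b},
\end{equation}
with blocks of size $b_{ij}\times a_i$, which is an isomorphism on cohomology after the twist by $H^{-jm}$.
A general homomorphism has this property for all $j$.
The direct image of its cone on $X$ is a non-zero object $C$ with $\RG(C\otimes L^{-j})=0$ for $1\leq j\leq g$, where $L:=H^m$.
By the proof of Lemma \ref{lem:type}, any non-zero cohomology sheaf of $C$ can be taken as $U$.
\end{proof}

\subsection{The case of rational roots}\label{subsect:rational}

We fix $L=H^l$ as in Proposition \ref{prop:ulrich}, and take $U$ of the least possible rank.
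Let $\pi:X\to\PP^g$ be a finite morphism with $\pi^*\cO(1)=L$. Then $\pi_*U=H^0(U)\otimes\cO$.
For a vector bundle $\cG$ on $Z$, we set $\Psi(\cG):=U\otimes\pi^*\nu_*\cG$. This is an exact functor, and
\begin{equation}\label{eq:psi}
\RG(X,\Psi(\cG)\otimes L^t)=H^0(U)\otimes\RG(Z,\cG(t)),\quad t\in\ZZ.
\end{equation}
We write $\cO\langle\lambda\rangle:=\cO(\lambda-1)$, so that $\chi(\cO\langle\lambda\rangle)=\prod_i\lambda_i$.
From now on $n$ is large and divisible, and $m:=n^2/l$.

\begin{lem}\label{lem:blocks}
Let $\lambda,\lambda'\in\QQ^g$ each have distinct entries.
For $n$ large and divisible, the following hold.
\begin{enumerate}
\item[(1)] $\Psi(\cO\langle m\lambda\rangle)$ is a $\mu$-stable bundle of type $\{-n^2\lambda_1,\dots,-n^2\lambda_g\}$.
\item[(2)] Assume that $\lambda'-\sigma\lambda$ has a negative entry for every $\sigma\in{\mathfrak S}_g\setminus\{1\}$.
Then $\Psi$ is injective on $\Ext^1(\cO\langle m\lambda\rangle,\cO\langle m\lambda'\rangle)$.
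\end{enumerate}
\end{lem}

\begin{proof}
We set $N:=\cO\langle m\lambda\rangle$.
The fiber product $Z\times_{\PP^g}Z$ is the reduced union of the graphs of the $\sigma\in{\mathfrak S}_g$.
Comparing it with their disjoint union, we get inclusions
\begin{equation}\label{eq:sandwich}
\bigoplus_\sigma\cO\langle m\sigma\lambda-s\rangle\subset\nu^*\nu_*N\subset\bigoplus_\sigma\cO\langle m\sigma\lambda\rangle,
\end{equation}
whose composite is the multiplication by a section of $\cO(s)$, with $s$ independent of $m$.

(1) The type is given by \eqref{eq:psi}. We first show that $\nu_*N$ is $\mu$-stable.
Let $F\subset\nu_*N$ have rank $q$, $0<q<g!$, and $\mu(F)\geq\mu(\nu_*N)$. We write $\det F=\cO(f)$.
By \eqref{eq:sandwich}, $f\geq q(m\bar\lambda-1-s)$, where $\bar\lambda$ is the mean of the $\lambda_i$.
For a subset $I\subset{\mathfrak S}_g$ of $q$ elements, the Pl\"ucker coordinate $p_I$ of $\nu^*F$ is a section of
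$\cO(\sum_{\sigma\in I}m\sigma\lambda-q-f)$. The entries of this multidegree have sum at most $gqs$.
So if $p_I\ne0$, they all lie in $[0,gqs]$.

If two of the $p_I$ are non-zero, then by the exchange property we can find two whose index sets differ in one element.
Then the entries of $m(\sigma\lambda-\sigma'\lambda)$ are bounded by $gqs$ for some $\sigma\ne\sigma'$, which is impossible for large $m$.
Hence the generic fiber of $\nu^*F$ is a coordinate subspace.
But it is invariant under ${\mathfrak S}_g$, which permutes the coordinates transitively. This is a contradiction.

By Lemma \ref{lem:type}, $\Psi(N)$ is $\mu$-semi-stable. Let $F\subset\Psi(N)$ be saturated of the same slope.
Then $\pi_*F$ is a saturated subsheaf of the same slope in $H^0(U)\otimes\nu_*N$, so $\pi_*F=W\otimes\nu_*N$ for a subspace $W\subset H^0(U)$.
Since $F$ is an $\cO_X$-module, $W\otimes\CC(\PP^g)$ is a $\CC(X)$-subspace of the generic fiber of $U$.
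The corresponding saturated subsheaf $U'\subset U$ has $\pi_*U'=W\otimes\cO$, so it is locally free and has the same vanishing as $U$.
By the minimality of $\rk U$, $W=0$ or $W=H^0(U)$.

(2) The functors $\pi^*$ and $U\otimes-$ are injective on $\Ext^1$ of vector bundles,
because $\cO$ is a direct summand of $\pi_*\cO_X$ and of $U^\vee\otimes U$.
We set $N':=\cO\langle m\lambda'\rangle$ and $N'':=\ker(\nu^*\nu_*N\to N)$.
By adjunction, the kernel of $\nu_*$ on $\Ext^1(N,N')$ is a quotient of $\Hom(N'',N')$.
By \eqref{eq:sandwich}, $N''$ contains $\bigoplus_{\sigma\ne1}\cO\langle m\sigma\lambda-s\rangle$ as a subsheaf of the same rank.
By the assumption, this subsheaf has no non-zero map to $N'$ for large $m$.
\end{proof}

\begin{thm}\label{thm:rational}
For every set $A$ of $g$ rational numbers, there is a $\mu$-stable bundle of type $A$.
The stability of every such bundle is preserved by all Fourier-Mukai transforms of slope $c\notin A$.
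\end{thm}

\begin{proof}
We write $A=\{-\lambda_1,\dots,-\lambda_g\}$. Then $n_{X*}\Psi(\cO\langle m\lambda\rangle)$ is of type $A$.
By Lemma \ref{lem:type} (2), a non-zero bundle of type $A$ of the least rank is $\mu$-stable.

Let $E$ be any $\mu$-stable bundle of type $A$, let $\cF$ have slope $c\notin A$, and take $n$ as in Lemma \ref{lem:reduction}.
Then $n_X^*E\otimes H^{cn^2}$ is a direct sum of $\mu$-stable bundles of type $n^2(A-c)$.
By Lemma \ref{lem:poincare}, its transform by $\cF_{\cP}$ is a polystable bundle up to shift.
Since $E$ is a simple summand of $n_{X*}n_X^*E$, Lemma \ref{lem:reduction} (1) applies.
\end{proof}

\subsection{Stability theorem}\label{subsect:stability}

Let $P=\prod_i(t+\xi_i)\in\QQ[t]$ with real numbers $\xi_1<\dots<\xi_g$.
For a monic polynomial $R$ of degree $g$ and $c\in\QQ$ with $R(c)\ne0$, we set $\mu_c(R):=-R'(c)/R(c)$.
Let $\mu_\infty(R)$ be the coefficient of $t^{g-1}$.
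If $R$ is the reduced Hilbert polynomial of a bundle, then $\mu_\infty(R)$ determines its slope.
By \eqref{eq:inversion} and the expansion
\begin{equation}\label{eq:slope}
s^gR(c-1/s)=R(c)\bigl(s^g+\mu_c(R)s^{g-1}+\cdots\bigr),
\end{equation}
$\mu_c(R)$ determines the slope of the Poincar\'e transform of its twist by $cH$.

The following lemma is the key to the construction. The point is that $\beta$ and $\rho$ do not depend on $c$.

\begin{lem}\label{lem:key}
Let $\Sigma\subset\QQ$ be a finite set containing no root of $P$, and $\epsilon>0$.
There are rational numbers $\beta_i\in(\xi_i-\epsilon,\xi_i)$, with $Q$ and $\rho_i$ as in \eqref{eq:fraction}, which have the following property.
For each $c\in\Sigma\cup\{\infty\}$, there are rational numbers $w_i>0$ and $0<\tau_i<\epsilon$ such that
\begin{equation}
\sum_iw_i=1,\qquad w_i\tau_i=\rho_i,
\end{equation}
and such that $\mu_c$ takes the same value on the $g$ polynomials
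\begin{equation}
P_i(t):=Q(t)\,\frac{t+\beta_i+\tau_i}{t+\beta_i}.
\end{equation}
\end{lem}

\begin{proof}
The numbers $\rho_i=P(-\beta_i)/Q'(-\beta_i)$ are rational, and they tend to $0$ as $\beta$ tends to $\xi$.
For $c=\infty$, we take $\tau_i:=\sum_j\rho_j$ and $w_i:=\rho_i/\tau_i$.
For $c\in\Sigma$, we set $u_i:=c+\beta_i$ and
\begin{equation}
\kappa:=\frac{\sum_j\rho_j/u_j^2}{1+\sum_j\rho_j/u_j},\qquad
\tau_i:=\frac{\kappa u_i^2}{1-\kappa u_i},\qquad w_i:=\frac{\rho_i}{\tau_i}.
\end{equation}
As $\beta$ tends to $\xi$, the $u_i$ have non-zero limits. So $\kappa$ and $\tau_i$ are eventually positive and tend to $0$. We have
\begin{equation}
\sum_iw_i=\frac1\kappa\sum_i\frac{\rho_i}{u_i^2}-\sum_i\frac{\rho_i}{u_i}=1,\qquad
\mu_c(P_i)-\mu_c(Q)=\frac1{u_i}-\frac1{u_i+\tau_i}=\kappa.
\end{equation}
\end{proof}

\begin{thm}\label{thm:stability}
Let $S$ be a finite set of Fourier-Mukai transforms whose slopes are not roots of $P$.
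Then there is a $\mu$-stable vector bundle $E$ with reduced Hilbert polynomial $P$ such that $\cF(E)[k]$ is a $\mu$-stable vector bundle
for every $\cF\in S$. Here $k$ is the number of roots of $P$ greater than the slope of $\cF$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of slopes of $S$. We take $\epsilon$ less than a quarter of every distance between two roots of $P$,
and of every distance between a root and a point of $\Sigma$. We apply Lemma \ref{lem:key}.
We choose $b>0$ such that the numbers $bw_i$ are integers for all $c\in\Sigma\cup\{\infty\}$.
Then we take $n$ large and divisible, and set $m:=n^2/l$ and $a_i:=bm\rho_i$.

(I) {\it The family.} We set
\begin{equation}
\cG^1:=\bigoplus_{i=1}^g\cO\langle m\beta-e_i\rangle^{\oplus a_i},\qquad
\cG^0:=\cO\langle m\beta\rangle^{\oplus(b+\sum_ia_i)}.
\end{equation}
Let $T\subset\Hom(\cG^1,\cG^0)$ be the open set of homomorphisms $\varphi$ which are injective on every fiber,
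and let $\cG_\varphi$ be the cokernel of $\varphi$. By \eqref{eq:fraction},
\begin{equation}\label{eq:hilbert}
\chi(\cG_\varphi(mt))=bm^gQ(t)+\sum_ia_im^{g-1}\frac{Q(t)}{t+\beta_i}=bm^gP(t).
\end{equation}
We set $\Psi_\infty:=\Psi$. For $c\in\Sigma$ we set $\Psi_c(\cG):=\cF_{\cP}(\Psi(\cG)\otimes H^{cn^2})[k]$,
where $k$ is the number of roots of $P$ greater than $c$.
We fix $c\in\Sigma\cup\{\infty\}$. In (II) and (III) we show that $\Psi_c(\cG_\varphi)$ is a $\mu$-stable bundle for some $\varphi\in T$.

(II) {\it The degeneration for $c$.} Let $w_i,\tau_i$ be the numbers attached to $c$, and $b_i:=bw_i$.
On the $i$-th factor of $Z$, we have an exact sequence
\begin{equation}
0\to\cO(-1)^{\oplus m\tau_i}\to\cO^{\oplus(m\tau_i+1)}\to\cO(m\tau_i)\to0.
\end{equation}
We twist it by $\cO\langle m\beta\rangle$, take $b_i$ copies and sum over $i$.
Since $b_im\tau_i=a_i$ and $\sum_ib_i=b$, we obtain a point $\varphi_c\in T$ with
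\begin{equation}
\cG:=\cG_{\varphi_c}=\bigoplus_iN_i\otimes\CC^{b_i},\qquad N_i:=\cO\langle m(\beta+\tau_ie_i)\rangle.
\end{equation}
By Lemma \ref{lem:blocks} (1), $\Psi(N_i)$ is $\mu$-stable, and its type is $n^2$ times the set of roots of $P_i$.
For $c\in\Sigma$, the choice of $\epsilon$ shows that $P_i(c)\ne0$, and that $P_i$ and $P$ have equally many roots greater than $c$.
Using Lemma \ref{lem:poincare} in this case, we see that $V_i:=\Psi_c(N_i)$ is a $\mu$-stable bundle.
By Lemma \ref{lem:key} and \eqref{eq:slope}, the $V_i$ have the same slope.
They are pairwise non-isomorphic, because their types differ.

(III) {\it Deformation to a stable bundle.} The Kodaira-Spencer map at $\varphi_c$ is, up to sign, the composite
\begin{equation}
\Hom(\cG^1,\cG^0)\to\Hom(\cG^1,\cG)\to\Ext^1(\cG,\cG).
\end{equation}
It is surjective, since $\Ext^1(\cG^1,\cG^1)=0$ and $\Ext^1(\cG^0,\cG)=0$.
For $i\ne j$ and large $m$, we have
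\begin{equation}
\dim\Ext^1(N_i,N_j)=(m\tau_i-1)(m\tau_j+1)\geq b_ib_j.
\end{equation}
So the Kodaira-Spencer class of a general line through $\varphi_c$ induces surjections
$\Ext^1(N_i,N_j)^\vee\to\Hom(\CC^{b_i},\CC^{b_j})$ for all $i\ne j$.

The vectors $\beta+\tau_ie_i$ lie within $\epsilon$ of $\xi$ in each entry, and $\xi-\sigma\xi$ has an entry less than $-4\epsilon$ for $\sigma\ne1$.
Hence Lemma \ref{lem:blocks} (2) shows that $\Ext^1(N_i,N_j)\to\Ext^1(V_i,V_j)$ is injective.
Since $\Psi_c$ is an integral functor and $\Psi_c(\cG)$ is a vector bundle,
the objects $\Psi_c(\cG_\varphi)$ form a family of vector bundles near $\varphi_c$.
Its Kodaira-Spencer class is the image of that of the family $\cG_\varphi$.
By Lemma \ref{lem:deform}, $\Psi_c(\cG_\varphi)$ is $\mu$-stable for a general point $\varphi$ of the line.

(IV) {\it Conclusion.} To be a $\mu$-stable vector bundle is an open condition, and $T$ is irreducible.
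So there is $\varphi\in T$ such that $\Psi_c(\cG_\varphi)$ is a $\mu$-stable bundle for all $c\in\Sigma\cup\{\infty\}$.
We set $G:=\Psi(\cG_\varphi)$. Then $n_X^*n_{X*}G$ is a direct sum of translates of the $\mu$-stable bundle $G$, so $n_{X*}G$ is polystable.
Let $E$ be a $\mu$-stable summand of it. Since $n_X^*E$ is a sum of translates of $G$,
\eqref{eq:psi} and \eqref{eq:hilbert} show that $E$ has reduced Hilbert polynomial $P$.
By Lemma \ref{lem:reduction} (1), $\cF(E)[k]$ is a $\mu$-stable vector bundle for every $\cF\in S$.
\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:counter}, \ref{thm:rational} and \ref{thm:stability}.

\section{Birational maps}\label{sect:birat}

Let $\overline M_X(\chi)$ be the moduli space of Gieseker semi-stable sheaves on $(X,H)$ with Hilbert polynomial $\chi$.
For a transform $\cF:\D(X)\to\D(Y)$, let $\overline M_Y$ be the disjoint union of the corresponding spaces for $Y$,
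with the polarization of section \ref{sect:pre}.

\begin{thm}\label{thm:birat}
Let $P\in\QQ[t]$ be monic of degree $g$ without multiple roots. The following are equivalent.
\begin{enumerate}
\item[(1)] All roots of $P$ are real.
\item[(2)] For every finite set $S$ of Fourier-Mukai transforms whose slopes are not roots of $P$,
there are $N>0$ and an irreducible component $M$ of $\overline M_X(NP)$ such that each $\cF\in S$ induces, up to shift,
a birational map from $M$ to an irreducible component of $\overline M_Y$.
\end{enumerate}
In this case $M$ can be chosen so that its general member, and the transforms of this member, are $\mu$-stable vector bundles up to shift.
If the roots are rational, then $N$ and $M$ can be chosen independently of $S$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:counter}, (2) implies (1).
Assume (1). Let $E$ be the bundle of Theorem \ref{thm:stability}, or that of Theorem \ref{thm:rational} if the roots are rational.
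Let $M$ be any irreducible component containing $E$.
For $\cF\in S$, the $\mu$-stable bundles $E'$ such that $\cF(E')[k]$ is a $\mu$-stable bundle form an open subscheme of $\overline M_X(NP)$ containing $E$.
The inverse functor defines an open subscheme of $\overline M_Y$ in the same way.
Both functors commute with base change, so they give an isomorphism between these open subschemes.
\end{proof}

Assume that $(X,H)$ is principally polarized. Then $SL(2,\ZZ)$ acts on $\D(X)$ up to shifts, translations and $\Pic^0(X)$,
with generators $\cF_{\cP}$ and $-\otimes H$ \cite{Mu2}.
Up to these ambiguities, each element acts either by $(\pm1_X)^*$ and a power of $H$, or by a Fourier-Mukai transform of some slope
whose polarization on the target is proportional to $H$.
We thus obtain the following extension of the last corollary of \cite{Y1} to all dimensions, for suitable multiples and components.

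\begin{cor}
Let $(X,H)$ be principally polarized, and let $P\in\QQ[t]$ be monic of degree $g$ with $g$ distinct real roots.
Let $\Gamma$ be a set of elements of $SL(2,\ZZ)$ which transform $P$ into Hilbert polynomials of non-zero rank.
Assume that $\Gamma$ is finite, or that the roots of $P$ are rational.
Then for some $N>0$, there is an irreducible component of $\overline M_X(NP)$ which every element of $\Gamma$ maps birationally
onto a component of a moduli space of semi-stable sheaves on $(X,H)$.
\end{cor}

\end{document}
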